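\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}

\title[Counting del Pezzo surfaces with a torus action]{Counting del Pezzo surfaces of Picard number one \\ with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the families of log del Pezzo surfaces of Picard number one with a torus action by their Gorenstein index. Up to index $B$, their number is $\kappa B^2$ plus a term of exact order $B(\log B)^{11}$. For a single index $\iota$, the minimal order is $\iota$ and the maximal order is $\iota(\log\log\iota)^5$.
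\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the enumeration of singular del Pezzo surfaces over an algebraically closed field $\KK$ of characteristic zero. By a \emph{log del Pezzo surface} we mean a normal projective surface $X$ with log terminal singularities and ample anticanonical divisor $-\mathcal K_X$. Its \emph{Gorenstein index} $\iota_X$ is the order of $\mathcal K_X$ modulo Cartier divisors. If a torus acts non-trivially on $X$, then $X$ is toric or a non-toric $\KK^*$-surface. The latter may have moduli and are therefore counted in families.

For small indices, these surfaces have been listed by computer. Kasprzyk, Kreuzer and Nill~\cite{KKN} treat the toric ones with $\iota_X\le 16$, and H\"attig, Hausen and Springer~\cite{HHS} all those with $\iota_X\le 3$. In Picard number one, H\"attig, Hafner, Hausen and Springer~\cite[Thm.~1.1]{HHHS} find $271\,203$ families with $\iota_X\le 200$ and plot their distribution. B\"auerle~\cite[Thm.~1.4]{Ba} continues the toric part up to index $1000$. Without a bound on the index, Hausen and Kir\'aly describe the full intrinsic quadrics~\cite{HK1} and the quasi-smooth surfaces of Picard number one and integral degree~\cite{HK2}.

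We consider the counting function of~\cite[Thm.~1.1]{HHHS} for all indices and determine its growth, both on average and for individual indices.

\begin{theorem}\label{thm:main}
Let $N(\iota)$ be the number of families of log del Pezzo surfaces with torus action that have Picard number one and Gorenstein index $\iota$.
\begin{enumerate}
\item There are constants $\kappa,c_1,c_2>0$ such that, for all sufficiently large $B$,
$$
c_1B(\log B)^{11}\ \le\ \sum_{\iota\le B}N(\iota)-\kappa B^2\ \le\ c_2B(\log B)^{11}.
$$
The constant $\kappa$ is the sum of the convergent series~\eqref{eq:kT} and~\eqref{eq:kD}.
\item There is a constant $c_3$ such that, for all $\iota\ge3$,
$$
\iota\ \le\ N(\iota)\ \le\ c_3\,\iota(\log\log\iota)^5 .
$$
Up to a constant factor, each bound is attained for infinitely many $\iota$.
\end{enumerate}
\end{theorem}

The two terms in~(i) come from different surfaces. The leading term counts the toric ones and those whose Cox ring has the relation $T_{01}^{y_1}T_{02}^{y_2}+T_1^2+T_2^2$. The non-toric quasi-smooth surfaces form the largest non-toric class in the range computed in~\cite{HHHS}. They turn out to have density zero, and they produce the second term. We determine the order of this term, but do not prove that its quotient by $B(\log B)^{11}$ converges.

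Our starting point is the encoding of the surfaces by integral matrices from~\cite{HHHS}. We choose parameters in which the Gorenstein index becomes a product, and this turns the count into divisor sums. Section~\ref{sec:sums} provides the estimates for such sums. Section~\ref{sec:toric} treats the toric case, based on an exact formula for each weight vector. In Section~\ref{sec:index} we compute Gorenstein indices of $\KK^*$-surfaces, and in Section~\ref{sec:kstar} we count these surfaces. Section~\ref{sec:table} collects the contributions.

\tableofcontents

\section{Basics on divisor sums}\label{sec:sums}

The letter $p$ always denotes a prime. We write $\tau$ and $\tau_3$ for the numbers of ordered factorizations into two and three factors, and set $\psi(n):=n/\varphi(n)$. Recall that $\tau(n)\ll n^\varepsilon$ and $\sum_{d\mid n}1/d\le\psi(n)\ll\log\log 3n$. The notation $x\sim Y$ means $Y\le x<2Y$, and such a range is \emph{dyadic} if $Y$ is a power of two. In estimates for a single index $\iota$, we take $\iota$ large and set $L:=\log\log\iota$. Implied constants depend only on the fixed parameters $A,\delta,\varepsilon$.

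Besides Mertens' estimates and the usual mean values of multiplicative functions, we use the following three facts.
\begin{itemize}
\item[(S)] \emph{Shiu's theorem}~\cite{Sh}. Fix a multiplicative $F\ge0$ with $F(p^a)\le A^a$ and $F(n)\ll_\varepsilon n^\varepsilon$. For $X\ge2$, $q\le X^{1/2}$ and $\gcd(q,r)=1$, one has
$$
\sum_{n\le X,\ n\equiv r\,(q)}F(n)\ \ll_F\ \frac{X}{\varphi(q)\log X}\exp\sum_{p\le X,\ p\nmid q}\frac{F(p)}p .
$$
\item[(B)] \emph{Brun's sieve}~\cite[Thm.~2.2]{HR}. Remove from an interval of length $M\ge2$ one residue class modulo each $p$ from a set of primes $p\le M$. Then $O(M\prod(1-1/p))$ integers remain.
\item[(I)] \emph{Inclusion-exclusion.} Let $n\le X^A$. Remove from an interval of length $M$ exactly $\nu_p\le\min(2,p-1)$ classes modulo each $p\mid n$. Then $M\prod(1-\nu_p/p)+O(X^\varepsilon)$ integers remain. The product is $\gg\psi(n)^{-2}$.
\end{itemize}

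\begin{lemma}\label{lem:xy}
Fix a real number $A$. Summing over coprime $x,y\le X$, we have
$$
\sum\frac{\tau(x)\tau(y)\tau(x+y)}{xy}\,\psi(xy(x+y))^A\asymp\log^5X,
\qquad
\sum\frac{\tau(x)\tau(y)\tau_3(x+y)}{xy}\ll\log^6X .
$$
The first estimate also holds if $x$ and $y$ are required to be odd.
\end{lemma}

\begin{proof}
For the upper bounds, assume $A\ge0$ and $y\le x\sim Y$. By the inequality of arithmetic and geometric means, it suffices to attach $\psi^{3A}$ to just one of $x$, $y$, $x+y$. Then one of $x$, $x+y$ carries the plain weight $\tau$, which we bound by twice the number of divisors $q\le2\sqrt Y$. For fixed $y$ and $q$, the other one runs through a coprime class modulo $q$. By~(S), its weights add up to $O(Yq^{-1}\log X)$, or to $O(Yq^{-1}\log^2X)$ in the case of $\tau_3$. Now sum over $q$, dyadic $Y$ and $y$.

For the lower bound, first let $A=0$. Take odd, pairwise coprime $y,q,q'\le X^{1/10}$. The sum of $1/x$ over the $x\le X$ coprime to $2y$ with $q\mid x$ and $q'\mid x+y$ is $\gg\log X/(qq'\psi(y))$. Summation over $q'$ and then $q$ gives $\gg\psi(y)^{-3}\log^3X$. Summation over $y$ with the weight $\tau(y)/y$ gives $\gg\log^5X$. For general $A$, apply the Cauchy--Schwarz inequality and the upper bound for $-A$.
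\end{proof}

The next lemma is a version of the method of Erd\H os~\cite{Er}. The proof follows that of Elsholtz and Tao~\cite[Thm.~7.1]{ET}.

\begin{lemma}\label{lem:erdos}
Let $Z\ge2$, let $\mathcal A$ be a finite family of positive integers $\le Z^A$, and let $h$ be multiplicative with $0\le h(p^a)\le4$. Assume that, for each $d\le Z$, at most $Wh(d)/d$ members of $\mathcal A$ are divisible by $d$. Then
$$
\sum_{n\in\mathcal A}\tau(n)\ \ll\ WE,\qquad E:=\prod_{p\le Z}\Bigl(1+\frac{h(p)}p\Bigr).
$$
\end{lemma}

\begin{proof}
Multiply the prime factors of $n$ in ascending order as long as the product stays $\le Z$. Call the result $d_n$ and the next prime factor $p_n$. If $d_n=n$ or $p_n>Z^{1/2}$, then $\tau(n)\le4^A\tau(d_n)$. These $n$ contribute $\ll W\sum_{d\le Z}h(d)/d\ll WE$.

Otherwise, $d_n>Z^{1/2}$ and $Z^{1/(r+1)}<p_n\le Z^{1/r}$ with an integer $r\ge2$. At least half of the divisors of $d_n$ exceed $Z^{1/4}$. Hence $\tau(n)$ is at most $2^{A(r+1)+1}$ times the number of $d\mid n$ with $Z^{1/4}<d\le Z$ and no prime factor above $Z^{1/r}$. Set $\eta:=4(A+1)r/\log Z$. If $\eta\le1/3$, then the sum of $h(d)/d$ over all $d$ of this shape is at most
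$$
Z^{-\eta/4}\prod_{p\le Z^{1/r}}\bigl(1+h(p)p^{\eta-1}+O(p^{-4/3})\bigr)\ \ll\ E\exp(-(A+1)r),
$$
because $p^\eta=1+O(\eta\log p)$ in this range. Summation over $r$ gives $O(WE)$. If $\eta>1/3$, then $d_n$ is composed of primes bounded in terms of $A$. The sum of $h(d)/d$ over such $d>Z^{1/2}$ is $O(Z^{-1/4})$, and we conclude with $\tau(n)\ll Z^{1/4}$.
\end{proof}

\begin{lemma}\label{lem:prog}
Let $q\ge1$ and $r$ be coprime integers. In an interval of length $M\ge1$, the number of $x$ such that $qx+r$ is a positive divisor of $\iota$ is
$$
\ll\ M\min\Bigl(\frac{\psi(q)\psi(\iota)}{\log 2M},\ M^{-1/(8L)}\Bigr).
$$
\end{lemma}

\begin{proof}
The first bound is~(B) for the primes not dividing $q\iota$. For the second, we may assume $M\ge(\log\iota)^8$. Set $Z:=M^{1/4}$ and $\eta:=1/L$. At most $Z$ of the values $qx+r$ in question are $\le Z$. Only $O(MZ^{-1}\log\iota)=O(M^{7/8})$ of them have a prime factor above $Z$. Every other value has a divisor $k$ with $Z<k\le Z^2$.

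Write $k^\eta=\sum_{d\mid k}J(d)$, where $J\ge0$ is multiplicative with $J(p^a)=p^{a\eta}-p^{(a-1)\eta}$. The number of remaining values is at most
$$
Z^{-\eta}\sum_{d\mid\iota,\ d\le Z^2}J(d)\frac{2M}d\ \le\ 2MZ^{-\eta}\exp\Bigl(O\Bigl(\sum_{p\mid\iota}\frac{p^\eta-1}p\Bigr)\Bigr).
$$
The last sum is bounded. Indeed, $p^\eta-1\ll\eta\log p$ for $p\le\log\iota$, and each of the $O(\log\iota)$ larger prime divisors contributes $O(1/\log\iota)$.
\end{proof}

\begin{lemma}\label{lem:lin}
For $Y\ge1$ and coprime positive integers $q,r\le(2Y)^A$, we have
$$
\sum_{x\sim Y}\tau(qx+r)\ll Y\log2Y,
\qquad
\sum_{\substack{x\sim Y,\ x\mid\iota\\ \gcd(x,r)=1}}\tau(qx+r)\ll Y\min\bigl(\psi(\iota),\,Y^{-1/(16L)}\log2Y\bigr).
$$
\end{lemma}

\begin{proof}
Assume $Y\ge4$ and apply Lemma~\ref{lem:erdos} with $Z=\sqrt Y$. The condition $d\mid qx+r$ confines $x$ to one class modulo $d$, which gives the first bound. In the second sum, this class is coprime to $d$. So Lemma~\ref{lem:prog} with $M=Y/d$ provides the hypothesis, once with $h=\psi$ and once with $h=1$.
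\end{proof}

\begin{lemma}\label{lem:quad}
Summing over $c,w,\lambda\le X$ with $\gcd(c\lambda,w)=1$, we have
$$
\sum\frac{\tau_3(c)\tau(w)\tau(c\lambda^2+w)}{cw\lambda}\ \ll\ \log^7X .
$$
\end{lemma}

\begin{proof}
Write $c=x_1x_2x_3$ and $w=x_4x_5$, and split all six variables into dyadic ranges. In a given box, let $x\sim Y$ be an $x_i$ with the longest range, and let $\lambda\sim Y'$. Each $Y$ occurs for $O((\log2Y)^4\log X)$ boxes. So it suffices to show that the mean of $\tau(c\lambda^2+w)$ over the box is $O(\log^2X/\log2Y)$, where points violating the coprimality condition count as zero. For $Y'\le Y$, this follows from Lemma~\ref{lem:lin} in the variable $x$.

Let $Y'>Y$. The values $c\lambda^2+w$ are coprime to $cw$. For $d$ coprime to $cw$, let $\rho(d)$ be the number of roots of $c\lambda^2+w$ modulo $d$, and set $\rho(d):=0$ otherwise. Then $\rho(p)\le2$ and $\rho(p^a)\le4$. By Lemma~\ref{lem:erdos}, the mean over $\lambda$ is
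$$
\ll\ \prod_{p\le Y'}\Bigl(1+\frac{\rho(p)}p\Bigr)\ \ll\ \Bigl(\frac{\log X}{\log2Y}\Bigr)^2\prod_{p\le Y^{1/10}}\Bigl(1+\frac{\rho(p)}p\Bigr).
$$
Expand the last product into terms $\rho(d)/d$. With these weights, the mean of $\log d$ is at most $\frac15\log Y+O(1)$. Hence the product is $\ll\sum_{d\le Y}\rho(d)/d$. For $d\le Y$, we have $\sum_{x\sim Y}\rho(d)\le2Y$, since each unit $\lambda$ modulo $d$ is counted for at most one class of $x$. Thus the product has mean $O(\log2Y)$ over $x$.
\end{proof}

\section{Counting fake weighted projective planes}\label{sec:toric}

Let $N_T(\iota)$ be the number of isomorphy classes of fake weighted projective planes, that is, toric del Pezzo surfaces of Picard number one, of Gorenstein index $\iota$. This section proves the following.

\begin{theorem}\label{thm:toric}
With $\kappa_T$ from~\eqref{eq:kT}, we have
$$
\sum_{\iota\le B}N_T(\iota)=\kappa_TB^2+O(B\log^9B),\qquad N_T(\iota)\ll\iota L^5 .
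$$
Moreover, $N_T(\iota)\gg\iota L^5$ holds for $\iota=\lcm(1,\ldots,z)$ and large $z$.
\end{theorem}

A \emph{marked plane} is a fake weighted projective plane with a numbering $v_0,v_1,v_2$ of the primitive generators of its fan, taken up to lattice isomorphism. Isomorphy classes of planes correspond to $S_3$-orbits of marked planes~\cite[Prop.~2.15]{HHHS}. The generators satisfy $\sum w_iv_i=0$ for a unique \emph{weight vector} $w$, meaning a triple of pairwise coprime positive integers. For a weight vector, set
$$
s:=w_0+w_1+w_2,\quad y_i:=\gcd(w_i,s),\quad k_i:=\frac{w_i}{y_i},\quad m:=\frac s{y_0y_1y_2},\quad K:=k_0k_1k_2 .
$$
Then $k_i$ is coprime to $s/y_i$, and hence $K$ is coprime to $m$. Furthermore, set
$$
\theta_p:=1\ \text{ if }p\mid w_0w_1w_2,\qquad\theta_p:=1+\frac1{\ord_p(m)+1}\ \text{ otherwise}.
$$
We count by varying the lattice. This point of view is used by Conrads~\cite{Co} for reflexive simplices and by Kasprzyk and Nill~\cite{KN} for polygons with equal local indices.

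\begin{proposition}\label{prop:formula}
The Gorenstein index of a marked plane with weight vector $w$ is a multiple of $K$. The number of those of index $Kd$ equals
$$
\Phi_w(d)\ :=\ \tau(m)\,d\,\prod_{p\mid d}\Bigl(1-\frac{\theta_p}p\Bigr).
$$
\end{proposition}

\begin{proof}
Let $v_0,v_1,v_2$ be the images of the unit vectors in $\Gamma_w:=\ZZ^3/\ZZ w$. The marked planes in question correspond to the lattices $\Gamma_w\subseteq\Gamma\subseteq\QQ\otimes\Gamma_w$ in which all $v_i$ are primitive. By~\cite[Prop.~3.7]{HHHS}, the index is the least $\iota\ge1$ with $\iota u_i(\Gamma)\subseteq\ZZ$ for the three forms
$$
u_i(x_0v_0+x_1v_1+x_2v_2)\ =\ x_0+x_1+x_2-x_is/w_i .
$$
We may work over $\ZZ_p$, one prime at a time, and assume $p\nmid w_1w_2$. The lattices in which $v_0,v_1$ are primitive are those with a basis
$$
v_1,\quad p^{-a}(v_0+\xi v_1),\qquad a\ge0,\quad\xi\in(\ZZ/p^a\ZZ)^* .
$$
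The vector $v_2$ is primitive if and only if $a=0$ or $w_0\xi\not\equiv w_1\bmod p$. The $u_i$ are integral on $v_1$. On $v_0+\xi v_1$, they take the values $1+\xi-s/w_0$, $1+\xi-\xi s/w_1$ and $1+\xi$. Therefore
$$
\ord_p(\iota)\ =\ \max\bigl(0,\ a-\ord_p(1+\xi),\ a-\ord_p(m/K)\bigr).
$$
If $p\mid K$, this equals $\ord_p(K)+a$. Then there are $\varphi(p^a)$ choices of $\xi$, as claimed.

Let $p\nmid K$ and $\mu:=\ord_p(m)$. Set $\chi:=0$ if $p\mid w_0$, and $\chi:=1$ otherwise. We have $\ord_p(\iota)\le j$ if and only if either $a\le j$, or $j<a\le j+\mu$ and $\xi\equiv-1\bmod p^{a-j}$. In the latter case $v_2$ is automatically primitive, since $p\mid s$ and $p\nmid w_2$. The number of these lattices is
$$
1+\sum_{a=1}^jp^{a-1}(p-1-\chi)+\mu p^j .
$$
Taking differences, we obtain $\mu+1$ lattices with $\ord_p(\iota)=0$, and $(\mu+1)p^j(1-\theta_p/p)$ lattices with $\ord_p(\iota)=j\ge1$.
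\end{proof}

\begin{example}
The weight vectors $(1,1,1)$, $(2,1,1)$, $(3,2,1)$ have $K=1$. They give $\Phi_w(1)=2,2,1$ and $\Phi_w(2)=0,2,1$. The vectors $(4,1,1)$, $(5,4,1)$, $(8,3,1)$ have $K=2$ and $\Phi_w(1)=2,1,1$. This accounts for the five planes of index one and the seven planes of index two in~\cite[Prop.~7.1]{HHHS}.
\end{example}

In upper bounds, we may assume $w_0\ge w_1\ge w_2$. With the integer $f:=(w_1+w_2)/y_0$, we then have
\begin{equation}\label{eq:desc}
k_0=my_1y_2-f,\qquad\gcd(k_0,my_1y_2f)=1,\qquad\tfrac13mw_1w_2\le K\le mw_1w_2 .
\end{equation}
The vector $w$ is determined by $m,w_1,w_2$ and the divisors $y_1,y_2,y_0$ of $w_1,w_2,w_1+w_2$. Summing first over $m$ and then using Lemma~\ref{lem:xy}, we obtain
\begin{equation}\label{eq:weights}
\sum_{w:\ K\le X}\tau(m)\ \ll\ X\log^6X .
\end{equation}
In particular, the following series over all weight vectors converges:
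\begin{equation}\label{eq:kT}
\kappa_T\ :=\ \frac1{12}\sum_w\frac{\tau(m)}{K^2}\prod_p\Bigl(1-\frac{\theta_p}{p^2}\Bigr).
\end{equation}

\begin{lemma}\label{lem:three}
Set $\Psi:=\psi(w_0w_1w_2m)$ and $\delta:=1/320$. For large $X$, the following sums over weight vectors satisfy
\begin{align}
\sum_{K\le X}\frac{\tau(m)\Psi^{16}}K&\ \ll\ \log^7X,\label{eq:a}\\
\sum_{K\le X,\ K\mid\iota}\frac{\tau(m)}{K\Psi}&\ \ll\ \psi(\iota)^3\log^4X,\label{eq:b}\\
\sum_{\sqrt X<K\le X,\ K\mid\iota}\frac{\tau(m)}K&\ \ll\ X^{-\delta/L}\log^7X.\label{eq:c}
\end{align}
\end{lemma}

\begin{proof}
We use~\eqref{eq:desc} throughout. When summing over $m$ with $w_1,w_2,y_0,y_1,y_2$ fixed, we replace $\tau(m)$ by a sum over $m=m_1m_2$ with $m_1\ge m_2$. Then $k_0$ is linear in $m_1$, with the coprime coefficients $m_2y_1y_2$ and $-f$.

We prove~\eqref{eq:a}. We have $\Psi\le\psi(mk_0)\psi(w_1w_2(w_1+w_2))$. By Lemma~\ref{lem:xy}, it suffices to show
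$$
\sum_m\frac{\tau(m)\psi(mk_0)^{16}}m\ \ll\ \log^2X .
$$
The terms with $m\le\log^4X$ contribute $O((\log\log X)^{18})$. For the others, set $\Sigma:=1+\sum p^{-1/2}$, summed over the $p\mid mk_0$ with $p\le\log X$. The prime divisors of $mk_0$ above $\log X$ have bounded reciprocal sum, and so do those between $\Sigma^2$ and $\log X$. Hence $\psi(mk_0)^{16}\ll(\log2\Sigma)^{16}\ll\Sigma$. If $p\mid mk_0$, then $p\mid m_2$ or $m_1$ lies in one of two classes modulo $p$. As $m_1\ge p$, the sum of $1/(m_1m_2)$ over these pairs is $O(p^{-1}\log^2X)$. Now use $\sum p^{-3/2}<\infty$.

We prove~\eqref{eq:b}. By Lemma~\ref{lem:prog} and $\psi(m_2y_1y_2)\le\Psi$, the sum of $1/(m_1\Psi)$ over $m_1\sim M$ with $k_0\mid\iota$ is $O(\psi(\iota)/\log2M)$. Summing with the weight $1/m_2$ over $m_2<2M$, and then over dyadic $M$, gives $O(\psi(\iota)\log X)$. It remains to show
$$
\sum\frac{\tau(y_1k_1+y_2k_2)}{y_1k_1y_2k_2}\ \ll\ \psi(\iota)^2\log^3X,
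$$
where $k_1,k_2\mid\iota$, the products $y_1k_1$, $y_2k_2$ are coprime, and all variables are $\le3X$. Sum first over the largest variable, using Lemma~\ref{lem:lin}. This gives $\log^2X$ if it is a $y_i$, and $\psi(\iota)\log X$ if it is a $k_i$. Each remaining $y_i$ gives a factor $\log X$, and each remaining $k_i$ a factor $\psi(\iota)$.

We prove~\eqref{eq:c}. If $m\ge X^{1/20}$, then the second bound of Lemma~\ref{lem:prog} shows that the sum over $m$ is $O(X^{-\delta/L}\log^2X)$, and Lemma~\ref{lem:xy} applies to the rest. If $k_1$ or $k_2$ is $\ge X^{1/20}$, then Lemma~\ref{lem:lin} bounds the sum of $\tau(w_1+w_2)/k_i$ over this variable by $O(X^{-\delta/L}\log^2X)$. The variables $m$, $y_1$, $y_2$, $k_{3-i}$ then give $O(\log^5X)$.

Finally, let $m,k_1,k_2<X^{1/20}$. Then $y_0f>w_1>X^{9/40}$ and $K\gg my_0fy_2k_2$. Fix $m,k_1,k_2,y_2$ and the smaller of $y_0,f$. The larger one exceeds $X^{1/16}k_1$ and determines $w$. It lies in a fixed class modulo $k_1$, because $y_0f\equiv w_2\bmod k_1$. Increasing $y_0$ by $k_1$ increases $k_0$ by $my_2f$. Increasing $f$ by $k_1$ increases $k_0$ by $my_0y_2-k_1=(w_0+w_2)/y_1$. Both increments are positive and coprime to $k_0$. By Lemma~\ref{lem:prog}, the reciprocals of the larger variable add up to $O(k_1^{-1}X^{-\delta/L}\log X)$. The fixed variables contribute $O(\log^6X)$.
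\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
Since $1\le\theta_p\le2$, expanding the product in $\Phi_w$ gives, uniformly for $x\ge1$,
$$
\sum_{d\le x}\Phi_w(d)\ =\ \tau(m)\Bigl(\frac{x^2}2\prod_p\Bigl(1-\frac{\theta_p}{p^2}\Bigr)+O(x\log^22x)\Bigr).
$$
Take $x=B/K$ and sum over $w$. By~\eqref{eq:weights} and partial summation, there are $6\kappa_TB^2+O(B\log^9B)$ marked planes of index $\le B$.

If a marked plane has a non-trivial stabilizer in $S_3$, then we may assume $w=(w_0,1,1)$. By the proof of Proposition~\ref{prop:formula}, its lattice has a basis $v_1$, $(v_0+\xi v_1)/n$ with $n\mid dm$ and $\xi\in(\ZZ/n\ZZ)^*$. Invariance under the exchange of $v_1,v_2$ means $w_0\xi\equiv2\bmod n$, which has at most two solutions. Invariance under a $3$-cycle means $w_0=1$ and $\xi^2-\xi+1\equiv0\bmod n$, which has at most $\tau(n)$ solutions. So the number of these planes is
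$$
\ll\ \sum_{w,d:\ Kd\le B}\tau(m)\tau(d)+\sum_{d\le B}\tau(d)^2\ \ll\ B\log^8B .
$$
This proves the asymptotic formula.

We turn to a single index. For $p\nmid w_0w_1w_2m$ we have $\theta_p=2$, and hence
$$
N_T(\iota)\ \le\ \sum_{w:\ K\mid\iota}\Phi_w(\iota/K)\ \le\ \frac\iota{\psi(\iota)^2}\sum_{w:\ K\mid\iota}\frac{\tau(m)\Psi^2}K .
$$
Apply H\"older's inequality to~\eqref{eq:a}, \eqref{eq:b}, \eqref{eq:c} with the weights $1/6$, $2/3$, $1/6$. It shows that the range $\sqrt X<K\le X$ contributes $O(\psi(\iota)^2X^{-\delta/(6L)}\log^5X)$ to the last sum. Using~\eqref{eq:a} in place of~\eqref{eq:c}, we see that the range $K\le\exp(L)$ contributes $O(\psi(\iota)^2L^5)$. Summing over $X=\exp(2^jL)$ with $j\ge1$ gives $N_T(\iota)\ll\iota L^5$.

Now let $\iota=\lcm(1,\ldots,z)$, so that $L\asymp\log z$. If $K\le z$ and $w_0$ is even, then $K\mid\iota$ and $\Phi_w(\iota/K)\gg\iota\tau(m)/(K\log^2z)$. We have to show that the sum of $\tau(m)/K$ over these $w$ is $\gg\log^7z$.

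Take odd coprime $w_1,w_2\le z^{1/5}$. Choose factorizations $w_i=y_ik_i$ and $w_1+w_2=y_0f$ with $y_0$ even; this admits at least half of the divisors of $w_1+w_2$. Next choose $m_1,m_2\in[z^{1/5},z^{1/4}]$ such that $m:=m_1m_2$ and $k_0:=my_1y_2-f>0$ satisfy
$$
\gcd(m,k_1k_2f)\ =\ \gcd(k_0,k_1k_2)\ =\ 1 .
$$
Then $(y_0k_0,w_1,w_2)$ is a weight vector whose invariants are the given $y_i,k_i,m$, and $K\le mw_1w_2\le z$. Apply~(I) to $m_1$ and then to $m_2$. The sum of $1/(m_1m_2)$ is $\gg\psi(w_1w_2(w_1+w_2))^{-4}\log^2z$. Lemma~\ref{lem:xy} completes the proof.
\end{proof}

\section{Gorenstein indices of $\KK^*$-surfaces of Picard number one}\label{sec:index}

We first recall the description of the non-toric, rational, normal, projective $\KK^*$-surfaces of Picard number one from~\cite[Constr.~4.2, Thm.~4.18, Lemma~6.9]{HHHS}. Their defining matrices amount to lists of coprime pairs of integers of two types, where $r\ge2$, $l_{0j}\ge1$ and $l_i\ge2$:
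\begin{itemize}
\item[(ee)] $(l_{01},d_{01}),(l_{02},d_{02}),(l_1,d_1),\ldots,(l_r,d_r)$ with $m^+>0>m^-$,
\item[(ep)] $(l_0,d_0),(l_1,d_1),\ldots,(l_r,d_r)$ with $m^+>0$.
\end{itemize}
Here we use the notation
$$
m^\pm:=\frac{d_0}{l_0}+\ldots+\frac{d_r}{l_r},\qquad\ell^\pm:=\frac1{l_0}+\ldots+\frac1{l_r}-r+1 .
$$
In type (ee), the pair $(l_0,d_0)$ stands for $(l_{01},d_{01})$ if the sign is $+$, and for $(l_{02},d_{02})$ if it is $-$. In type (ep), only the sign $+$ occurs.

Each list defines a \emph{family} of surfaces with $r-2$ parameters. By~\cite[Prop.~6.4]{HHHS}, two lists define the same family precisely when they are related by the following operations: permuting the pairs with a single index; changing the slopes $d/l$ by integers while keeping $m^\pm$; and, in type (ee), the \emph{flip}, which exchanges the first two pairs and negates all $d$'s. The surfaces are log del Pezzo if and only if $\ell^\pm>0$; see~\cite[Prop.~5.7, Cor.~5.10]{HHHS}. By~\cite[Props.~4.15, 5.3, 5.5]{HHHS}, the divisor $\iota\mathcal K_X$ is Cartier if and only if the following hold:
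\begin{itemize}
\item[(e)] $\zeta^\pm:=\iota\ell^\pm/m^\pm$ is an integer and $\iota\equiv\zeta^\pm d_i\bmod l_i$ for $i=1,\ldots,r$;
\item[(h)] in type (ee), some integral linear form takes the value $\iota$ on $(l_{01},d_{01})$ and on $(l_{02},d_{02})$;
\item[(p)] in type (ep), for each $i$ some integral linear form takes the value $\iota$ on $(l_i,d_i)$ and on $(0,-1)$, that is, $l_i\mid\iota(d_i+1)$.
\end{itemize}

Among the families of type (ee) with $r=2$, those with $l_{01}=l_{02}=1$ form the \emph{series}~A, and those with $l_1=l_2=2$ form the \emph{series}~D. Series~A comprises exactly the quasi-smooth surfaces. The \emph{series}~R consists of the log del Pezzo families lying in both or in neither of these. We write $N_A(\iota)$, $N_D(\iota)$, $N_R(\iota)$ for the numbers of families of index $\iota$. The notation of Section~\ref{sec:toric} is no longer in force.

\begin{construction}[Series A]\label{constr:A}
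A \emph{root} is a tuple $(w_1,w_2,\lambda_1,\lambda_2)$ of positive integers with $\gcd(w_1,w_2)=\gcd(\lambda_1,\lambda_2)=1$ and $\lambda_1\lambda_2\mid w_1+w_2$. With a root we associate the integers
$$
c:=\frac{w_1+w_2}{\lambda_1\lambda_2},\quad a_i:=\gcd(w_i,\lambda_1+\lambda_2),\quad k_i:=\frac{w_i}{a_i},\quad t:=\frac{\lambda_1+\lambda_2}{a_1a_2},\quad K:=k_1k_2 .
$$
Note that $K$ is coprime to $ct$. Choose positive integers $n,g$ with $\gcd(n,\lambda_1\lambda_2)=1$, $g\mid nc$ and $g\lambda_1,g\lambda_2\ge2$. Choose $(d_1,d_2)\in\ZZ^2$ modulo $(g\lambda_1,-g\lambda_2)$ with
$$
d_1\lambda_2+d_2\lambda_1=nw_1,\qquad\gcd(d_1d_2,g)=1 .
$$
These data define the list $(1,0)$, $(1,-nc/g)$, $(g\lambda_1,d_1)$, $(g\lambda_2,d_2)$.
\end{construction}

\begin{proposition}\label{prop:A}
Construction~\ref{constr:A} yields precisely the families of series~A, each from at most four sets of data. Write $n/t=j/z$ in lowest terms. Then $\xi:=(jK-zw_2d_1)/\lambda_1$ is an integer, and
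$$
\iota_X=Kje,\qquad\text{where }f:=\gcd(g,\xi,c),\quad e:=g/f .
$$
For a given root and given $n,g,f$, there are at most $e$ choices of $(d_1,d_2)$.
\end{proposition}

\begin{proof}
Given a list of series~A, arrange $d_{01}=0$ and write
$$
l_i=g\lambda_i,\qquad m^+=\frac{nw_1}{g\lambda_1\lambda_2},\qquad m^-=-\frac{nw_2}{g\lambda_1\lambda_2},
$$
with coprime $\lambda_1,\lambda_2$ and coprime $w_1,w_2$. Then $nw_1=d_1\lambda_2+d_2\lambda_1$. This number is coprime to $\lambda_1\lambda_2$ if and only if $\gcd(d_i,\lambda_i)=1$ for $i=1,2$. Thus $m^+-m^-\in\ZZ$ means $\lambda_1\lambda_2\mid w_1+w_2$ and $g\mid nc$. The data are determined by the family up to the flip and the exchange of the last two pairs. This proves the first assertion.

From $jt=nz$ we obtain $jK(\lambda_1+\lambda_2)=nzw_1w_2=zw_2(d_1\lambda_2+d_2\lambda_1)$. Hence $\xi$ is an integer, and
\begin{equation}\label{eq:xi}
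jK-zw_2d_1=\lambda_1\xi,\qquad jK-zw_2d_2=-\lambda_2\xi .
\end{equation}
Condition~(h) always holds. In~(e), we have $\zeta^+=\iota zw_2/(jK)$ and $\zeta^-=-\iota zw_1/(jK)$. As $z$ is coprime to $jK$, both are integers if and only if $\iota=jKe'$ with $e'\in\ZZ$. By~\eqref{eq:xi}, the congruences for $\zeta^+$ then mean $g\mid e'\xi$. Subtracting those for $\zeta^-$ gives $g\lambda_i\mid e'zc\lambda_1\lambda_2d_i$ for $i=1,2$, which means $g\mid e'zc$. Since $\xi$ is coprime to $z$ by~\eqref{eq:xi}, the least such $e'$ is $e$.

Finally, adding $(\lambda_1,-\lambda_2)$ to $(d_1,d_2)$ changes $\xi$ by $-zw_2$, which is coprime to $f$. So $f\mid\xi$ holds for at most $g/f$ of the $g$ classes of solutions.
\end{proof}

In series~D, we arrange $d_1=1$ and $d_2=-1$. The first two pairs are then $(y_1,b_1)$ and $(y_2,-b_2)$, with arbitrary positive integers subject to $\gcd(y_i,b_i)=1$. They are determined by the family up to exchanging the indices $1$ and $2$.

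\begin{proposition}\label{prop:D}
In series~D, write $b_i=dq_i$ with coprime $q_1,q_2$, and set
$$
K:=dq_1q_2,\qquad\Delta:=q_2y_1+q_1y_2,\qquad a:=\gcd(y_1-y_2,\,q_1+q_2).
$$
Let $\gamma:=2$ if $K$ is even and $\Delta/a$ is odd, and $\gamma:=1$ otherwise. Then $\iota_X=\gamma K\Delta/a$.
\end{proposition}

\begin{proof}
Condition~(e) says $b_i\mid\iota$ and $\iota\equiv\iota/b_i\bmod2$ for $i=1,2$. Equivalently, $K\mid\iota$, and $2K\mid\iota$ if $K$ is even. The form $(\alpha,\beta)$ in~(h) satisfies $\alpha y_1+\beta b_1=\alpha y_2-\beta b_2=\iota$, whence $\alpha=\iota(q_1+q_2)/\Delta$. Given $K\mid\iota$, the form is integral if and only if $\alpha\in K\ZZ$, because $\gcd(y_i,b_i)=1$. As $\gcd(\Delta,q_1+q_2)=a$, this means that $\Delta/a$ divides $\iota/K$.
\end{proof}

\begin{proposition}\label{prop:R}
We have $N_R(\iota)\ll\tau(\iota)\sum_{b,b'\mid\iota}\tau(b+b')$.
\end{proposition}

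\begin{proof}
The inequalities $\ell^\pm>0$ force $r\le3$. First assume that all $l$'s are at most five. Condition~(e) for one sign holds with $3600|m^\pm|$ in place of $\iota$. So its least positive solution $\iota^\pm$ divides $3600m^\pm$. Moreover, $|m^\pm|\le\iota^\pm\ell^\pm\le2\iota^\pm$. Thus each pair $(\iota^+,\iota^-)$ of divisors of $\iota$ leaves $O(1)$ families, which gives $O(\tau(\iota)^2)$ in total.

Otherwise, by~\cite[Prop.~5.9]{HHHS}, the tuple of $l$'s is one of $(2,2;y,2)$, $(1,1;y,2,2)$, $(1,2;y,2)$ in type (ee), or $(y,2,2)$ in type (ep). In each case, $y$ and $m^\pm$ determine the family. Except for the sign $+$ in the third case, $\ell^\pm=1/y$ holds and $b^\pm:=y|m^\pm|$ is an integer, which divides $\iota$ by~(e).

In the first two cases, $m^+-m^-\in\ZZ$ gives $y\mid b^++b^-$. In the third, $b':=2d_{01}-d_{02}$ divides $\iota$ by~(h). By~(e), the number $2ym^+=yb'-2b^-$ divides $\iota(y+2)$, and hence it divides $2\iota(b'+b^-)$. In the fourth case, $d_0\equiv b^+\bmod y$, and (p) gives $y\mid\iota(b^++1)$.
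\end{proof}

\section{Counting $\KK^*$-surfaces of Picard number one}\label{sec:kstar}

We now count the three series of non-toric surfaces. The outcome is as follows.

\begin{theorem}\label{thm:kstar}
With $\kappa_D$ from~\eqref{eq:kD}, we have
\begin{align*}
\sum_{\iota\le B}N_A(\iota)&\asymp B\log^{11}B,&N_A(\iota)&\ll\iota^{7/8+\varepsilon},\\
\sum_{\iota\le B}N_D(\iota)&=\kappa_DB^2+O(B\log^{10}B),&\iota\le N_D(\iota)&\ll\iota L^4,\\
\sum_{\iota\le B}N_R(\iota)&\ll B\log^{10}B,&N_R(\iota)&\ll\iota^\varepsilon .
\end{align*}
\end{theorem}

We begin with the roots. The second estimate below uses the divisor bound in the way familiar from counting sums of unit fractions; compare~\cite{ET,EP}.

\begin{lemma}\label{lem:roots}
Every root satisfies $ct\le4K$. Moreover,
$$
\sum_{\text{roots},\ K\le B}\frac{\tau_3(c)\tau_3(t)}K\ \ll\ \log^{10}B,
$$
and the number of roots with given $K$ is $O(K^{3/4+\varepsilon})$.
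\end{lemma}

\begin{proof}
We may assume $w_1\ge w_2$ and $\lambda_1\ge\lambda_2$. Then $a_1k_1\ge c\lambda_1\lambda_2/2$ and $\lambda_1\ge a_1a_2t/2$, so $a_2ct\lambda_2\le4k_1$. In particular, $w_2ct\lambda_2\le4K$. The integer $F:=a_2ct\lambda_2-k_1$ satisfies
$$
a_1F\ =\ c\lambda_2^2+w_2 .
$$
A root is determined by $t,c,\lambda_2,w_2$ and the divisors $a_2\mid w_2$ and $a_1\mid c\lambda_2^2+w_2$. Also, $\gcd(c\lambda_2,w_2)=1$. The sum over $t$ gives $O(\log^3B)$, and Lemma~\ref{lem:quad} gives $O(\log^7B)$ for the rest.

Now fix $k_1,k_2$. Using $a_2ct\lambda_2\equiv k_1\bmod F$, we see that $F$ divides each of
$$
c\lambda_2^2+a_2k_2,\qquad c^2t\lambda_2^3+k_1k_2,\qquad k_1\lambda_2+a_2^2tk_2,\qquad k_1^2+a_2^3ct^2k_2 .
$$
These positive numbers do not involve $t$, $a_2$, $c$ and $\lambda_2$, respectively. So any three of these four variables leave $O(K^\varepsilon)$ choices for $F$, and hence for the root. The product of the three smallest is at most $(4k_1)^{3/4}$.
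\end{proof}

\begin{proposition}\label{prop:upper}
We have $\sum_{\iota\le B}N_A(\iota)\ll B\log^{11}B$ and $N_A(\iota)\ll\iota^{7/8+\varepsilon}$.
\end{proposition}

\begin{proof}
Fix a root and use Proposition~\ref{prop:A}. The pair $(n,g)$ is determined by $z\mid t$, $f\mid c$, $j$ and $e$. Since $g\mid nc$, we can write
$$
e=e_1e_2e_3,\qquad e_1\mid t/z,\qquad e_2\mid c/f,\qquad j=e_3j' .
$$
The index is $Ke_1e_2e_3^2j'$. There are $\tau_3(t)\tau_3(c)$ choices of $(z,e_1,f,e_2)$. For each of them, the number of families of index $\le B$ is at most
$$
\sum_{e_3\le B}e_1e_2e_3\cdot\frac B{Ke_1e_2e_3^2}\ \ll\ \frac{B\log B}K .
$$
So Lemma~\ref{lem:roots} gives the first bound.

For a single index $\iota=Kje$, each root admits $O(\iota^\varepsilon)$ tuples $(z,f,j,e)$. We have $e\le\iota/K$. Moreover, $e\le nc\le jtc$ implies $e^2\le tc\,\iota/K\le4\iota$. Thus
$$
N_A(\iota)\ \ll\ \iota^\varepsilon\sum_{K\mid\iota}K^{3/4}\min(\iota/K,\sqrt\iota)\ \ll\ \iota^{7/8+2\varepsilon}.
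$$
\end{proof}

\begin{proposition}\label{prop:lower}
For large $B$, we have $\sum_{\iota\le B}N_A(\iota)\gg B\log^{11}B$.
\end{proposition}

\begin{proof}
Choose nine positive integers $a_1,a_2,e_1,e_2,e_3,f,z,c',t'$, of which $t'$ is the largest. We require their product $R$ to be squarefree, coprime to $6$, and to lie in $[B^{1/20},B^{1/10}]$. Set
$$
t:=e_1zt',\quad c:=e_2fc',\quad e:=e_1e_2e_3,\quad g:=ef,\quad\delta:=1/1000 .
$$
Note that $t\ge B^{1/180}$. We complete these numbers to data as in Construction~\ref{constr:A} in four steps.

\emph{Step 1.} Choose $\lambda_2\in[B^\delta,B^{2\delta}]$ such that $\lambda_2$ and $\lambda_1:=a_1a_2t-\lambda_2$ are coprime to $R$. By~(I), these $\lambda_2$ have density $\gg\psi(R)^{-2}$ in each dyadic range. For $p\le\log B$, only a proportion $O(1/p)$ of them satisfy $p\mid\lambda_1\lambda_2$. Larger primes contribute $O(1)$ to $\log\psi(\lambda_1\lambda_2)$. So this logarithm has bounded mean. Discarding at most half of the $\lambda_2$ in each range, we achieve $\psi(\lambda_1\lambda_2)\ll1$. The remaining ones satisfy
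$$
\sum1/\lambda_2\ \gg\ \psi(R)^{-2}\log B .
$$

\emph{Step 2.} Choose $k_2\in[a_1B^\delta,a_1B^{2\delta}]$ such that $k_1:=(c\lambda_1\lambda_2-a_2k_2)/a_1$ is an integer and
$$
\gcd(k_2,ct\lambda_1\lambda_2)\ =\ \gcd(k_1,t)\ =\ 1 .
$$
This prescribes one class modulo $a_1$. It excludes two classes modulo each $p\mid t$ and one modulo each $p\mid c\lambda_1\lambda_2$. None of these primes divides $a_1$, so~(I) gives
$$
\sum1/k_2\ \gg\ a_1^{-1}\psi(R)^{-2}\log B .
$$
We have $k_1>0$, since $a_2k_2<\lambda_1$. With $w_i:=a_ik_i$, the coprimality conditions ensure that $(w_1,w_2,\lambda_1,\lambda_2)$ is a root whose invariants are the given $c,a_i,k_i,t$. Moreover,
\begin{equation}\label{eq:K}
K\ \le\ a_2ct\lambda_2k_2\ =\ \frac{R\lambda_2k_2}{a_1e_3}.
\end{equation}

\emph{Step 3.} Choose $j'\le B/(Kee_3)$ coprime to $R\lambda_1\lambda_2$. As $Kee_3\le B^{1/2}$, there are $\gg B/(Kee_3\psi(R))$ choices. Set $j:=e_3j'$ and $n:=e_1t'j$. Then $n$ is coprime to $\lambda_1\lambda_2$, we have $g\mid nc$, and $n/t=j/z$ is in lowest terms.

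\emph{Step 4.} The classes of solutions of $d_1\lambda_2+d_2\lambda_1=nw_1$ are parametrized by $\ZZ/g\ZZ$, and we choose them prime by prime. For $p\mid f$, take the unique class with $p\mid\xi$. Then $p\nmid d_1d_2$ by~\eqref{eq:xi}, as $p\nmid jK$. For $p\mid e$, exclude the at most two classes with $p\mid d_1d_2$. For $p\mid e_2$, also exclude the unique class with $p\mid\xi$. This leaves at least $\prod_{p\mid e}(p-3)\gg e\psi(R)^{-3}$ choices. All of them have $\gcd(g,\xi,c)=f$, and hence index $Kje\le B$.

The resulting data determine all our choices. Indeed, the root gives $a_i,k_2,\lambda_2,c,t$. The fraction $n/t$ gives $j$ and $z$. The rest follows from $f=\gcd(g,\xi,c)$, $e_1=\gcd(g,t)$ and $e_2f=\gcd(g,c)$. By Proposition~\ref{prop:A} and~\eqref{eq:K}, the number of families of index $\le B$ is therefore
$$
\gg\ B\log^2B\sum_R\frac{9^{\omega(R)}}{R\,\psi(R)^8}.
$$
Here $\omega(R)$ is the number of prime factors, and the condition on $t'$ costs at most a factor nine. The multiplicative function in the sum is $(9+O(1/p))/p$ at primes $p\ge5$. So its sum over the squarefree $R\le x$ coprime to $6$ is asymptotic to a positive multiple of $\log^9x$. The assertion follows.
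\end{proof}

For series~D, keep the notation of Proposition~\ref{prop:D}. Given $b_1,b_2$, consider the function of $(y_1,y_2)\in\ZZ^2$ which equals $(a/\gamma)^2$ if $\gcd(y_i,b_i)=1$ for $i=1,2$, and zero otherwise. It is periodic modulo $2K(q_1+q_2)$. Let $\mathcal M(b_1,b_2)$ be its mean value, and set
\begin{equation}\label{eq:kD}
\kappa_D\ :=\ \frac14\sum_{b_1,b_2\ge1}\frac{\mathcal M(b_1,b_2)}{q_1q_2K^2}.
\end{equation}
We have $\mathcal M(b_1,b_2)\le\sum_{a\mid q_1+q_2}a\le2q_1q_2\tau(q_1+q_2)$. By Lemma~\ref{lem:xy}, the sum of $\tau(q_1+q_2)$ over the pairs with $K\le X$ is $O(X\log^5X)$. So the series converges, and the terms with $K>B$ contribute $O(B^{-1}\log^5B)$.

\begin{proof}[Proof of Theorem~\ref{thm:kstar}]
Series~A is settled by Propositions~\ref{prop:upper} and~\ref{prop:lower}.

For series~R, Proposition~\ref{prop:R} gives the bound for a single index. To sum it, write $b=dq$, $b'=dq'$ and $\iota=jdqq'$ with coprime $q,q'$. Lemma~\ref{lem:xy} yields
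$$
\sum_{\iota\le B}N_R(\iota)\ \ll\ \sum_{jdqq'\le B}\tau(j)\tau(d)^2\tau(q)\tau(q')\tau(q+q')\ \ll\ B(\log B)^{1+4+5}.
$$

We turn to series~D. Fix $b_1,b_2$ with $K\le B$, say with $q_1\ge q_2$, and fix the values of $a$ and $\gamma$. We have to count the points with these values and $\gcd(y_i,b_i)=1$ in the triangle
$$
y_1,y_2>0,\qquad q_2y_1+q_1y_2\ \le\ T:=\frac{aB}{\gamma K}.
$$
By M\"obius inversion, their indicator function is a signed sum of the indicator functions of $O(\tau(b_1)\tau(b_2)\tau((q_1+q_2)/a))$ sublattices of $\ZZ^2$. On each of these, $y_1\equiv y_2\bmod a$ holds.

Count the points of such a lattice along horizontal rows. There are at most $T/q_1\le2B/K$ rows, each causing an error $O(1)$. The spacing within a row is at least $a$. So replacing the sum over the rows by an integral causes an error of at most $T/(aq_2)\le B/K$. Hence the count is the area $T^2/(2q_1q_2)$ divided by the index of the lattice, up to $O(B/K)$.

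The main terms add up to $2\kappa_DB^2+O(B\log^5B)$. By Lemma~\ref{lem:xy}, the errors add up to
$$
\ll\ B\sum_{d,q_1,q_2\le B}\frac{\tau(d)^2\tau(q_1)\tau(q_2)\tau_3(q_1+q_2)}{dq_1q_2}\ \ll\ B\log^{10}B,
$$
where $q_1,q_2$ are coprime. Each family is counted twice, unless $(y_1,b_1)=(y_2,b_2)$. In that case $\iota_X\ge b_1y_1$, so there are only $O(B\log B)$ exceptions. This gives the asymptotic formula.

For a single index $\iota$, the numbers $d,q_1,q_2$ divide $\iota$. Given these, $a$ and $\gamma$, the equation $\Delta=a\iota/(\gamma K)$ has at most $1+a\iota/(Kq_1q_2)$ positive solutions $(y_1,y_2)$. Since $\sum_{a\mid q_1+q_2}a\ll q_1q_2L$, we obtain
$$
N_D(\iota)\ \ll\ \iota^\varepsilon+\iota L\psi(\iota)^3\ \ll\ \iota L^4 .
$$
Finally, for any $\iota\ge1$, take $b_1=b_2=1$ and $y_1+y_2=2\iota$ with $1\le y_1\le\iota$. This gives $\iota$ distinct families of index $\iota$.
\end{proof}

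\section{Table of the contributions}\label{sec:table}

Theorems~\ref{thm:toric} and~\ref{thm:kstar} give the following numbers of families, where $L=\log\log\iota$.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
series & index at most $B$ & index equal to $\iota$\\ \hline
toric & $\kappa_TB^2+O(B\log^9B)$ & maximal order $\iota L^5$\\
D & $\kappa_DB^2+O(B\log^{10}B)$ & between $\iota$ and $O(\iota L^4)$\\
A & $\asymp B\log^{11}B$ & $O(\iota^{7/8+\varepsilon})$\\
R & $O(B\log^{10}B)$ & $O(\iota^\varepsilon)$
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $N=N_T+N_D+N_A+O(N_R)$. With $\kappa:=\kappa_T+\kappa_D$, the middle column gives
$$
\sum_{\iota\le B}N(\iota)-\kappa B^2\ =\ \sum_{\iota\le B}N_A(\iota)+O(B\log^{10}B),
$$
and~(i) follows. The last column gives both bounds in~(ii) and shows that the upper one is attained up to a constant. By~(i), the quotient $N(\iota)/\iota$ cannot tend to infinity. So the same holds for the lower bound.
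\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A.~B\"auerle, \emph{Sharp volume and multiplicity bounds for Fano simplices}, arXiv:2308.12719.

\bibitem{Co} H.~Conrads, \emph{Weighted projective spaces and reflexive simplices}, Manuscripta Math. 107 (2002), 215--227.

\bibitem{EP} C.~Elsholtz, S.~Planitzer, \emph{The number of solutions of the Erd\H os--Straus equation and sums of $k$ unit fractions}, arXiv:1805.02945.

\bibitem{ET} C.~Elsholtz, T.~Tao, \emph{Counting the number of solutions to the Erd\H os--Straus equation on unit fractions}, J. Aust. Math. Soc. 94 (2013), 50--105.

\bibitem{Er} P.~Erd\H os, \emph{On the sum $\sum_{k=1}^xd(f(k))$}, J. London Math. Soc. 27 (1952), 7--15.

\bibitem{HR} H.~Halberstam, H.-E.~Richert, \emph{Sieve methods}, Academic Press, 1974.

\bibitem{HHHS} D.~H\"attig, B.~Hafner, J.~Hausen, J.~Springer, \emph{Del Pezzo surfaces of Picard number one admitting a torus action}, arXiv:2207.14790.

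\bibitem{HHS} D.~H\"attig, J.~Hausen, J.~Springer, \emph{Classifying log del Pezzo surfaces with torus action}, arXiv:2302.03095.

\bibitem{HK1} J.~Hausen, K.~Kir\'aly, \emph{Full intrinsic quadrics of dimension two}, New York J. Math. 30 (2024), 1768--1802.

\bibitem{HK2} J.~Hausen, K.~Kir\'aly, \emph{$\KK^*$-surfaces of Picard number one and integral degree}, arXiv:2411.15079.

\bibitem{KKN} A.~Kasprzyk, M.~Kreuzer, B.~Nill, \emph{On the combinatorial classification of toric log del Pezzo surfaces}, LMS J. Comput. Math. 13 (2010), 33--46.

\bibitem{KN} A.~Kasprzyk, B.~Nill, \emph{Reflexive polytopes of higher index and the number 12}, Electron. J. Combin. 19 (2012), no.~3, Paper~9.

\bibitem{Sh} P.~Shiu, \emph{A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. 313 (1980), 161--170.

\end{thebibliography}

\end{document}
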